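# On prime nodes of the representation tree in rational base numeration systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $z=p/q>1$ be a rational number, possibly an integer. Up to a bounded error, the integers $\lfloor \xi z^n\rfloor$ follow a branch of the representation tree of base $z$. They are conjectured to be composite infinitely often for every $\xi>0$, and this is known for a few bases only. We prove that, in every base, the exceptional $\xi$ form a set of Hausdorff dimension zero, even when primes are replaced by almost primes. We also prove that every integer base has at most $X^{o(1)}$ right- or left-truncatable primes up to $X$.

Both results come from a theorem on random branches. Under any stationary ergodic law of positive entropy, a typical node has asymptotically at least as many small prime factors as a typical integer. The main tool is a large sieve inequality that holds for all such laws. The conjecture remains open for branches of entropy zero.

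## 1 Introduction

This paper deals with the arithmetic of the infinite branches of the representation tree of a rational base numeration system. These systems were introduced by Akiyama, Frougny and Sakarovitch (2008) in connection with the problem of Mahler (1968) on the powers of $3/2$.

Precise definitions are given in Section 3, but the tree is quickly described. In base $z=p/q$, its nodes are the natural integers, and an edge labelled by $a\in\{0,\dots,p-1\}$ goes from $n$ to $m$ when $qm=pn+a$. We allow $q=1$, in which case following an edge means appending a digit. For every real $\xi>0$, the integers $\lfloor\xi z^n\rfloor$ stay at bounded distance from the nodes of a branch.

Akiyama, Marsault and Sakarovitch (2018) studied the subtrees of this tree and their extreme branches. They noted that the tree looks random and that a proof of this impression is missing. Andrieu, Eliahou and Vivion (2025) have since conjectured that the labels of the extreme branches are normal. A classical arithmetic test of such randomness is the conjecture that $\lfloor\xi z^n\rfloor$ is composite for infinitely many $n$ (see Guy, 2004, §E19, for $\xi=1$). In an integer base, it says that one cannot append digits to a prime for ever and obtain only primes (Dubickas, 2006; Miller et al., 2020).

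The conjecture has been approached one base at a time. Forman and Shapiro (1967) treated the powers of $3/2$ and $4/3$. Dubickas and Novikas (2005) treated arbitrary $\xi$ for a short list of bases, which includes $5/4$ and some small integers. These proofs rely on a few small primes suited to the base. In a general base, it is classical that the exceptional $\xi$ form a null set, and small primes give upper bounds for its dimension. We show that this dimension is always zero.

**Theorem I.** *Let $p>q\ge1$ be coprime integers, $z=p/q$ and $K\ge1$. Call a positive integer almost prime if it has at most $K$ distinct prime factors.*

*(a) The set of the $\xi>0$ such that $\lfloor\xi z^n\rfloor$ is almost prime for all large $n$ has Hausdorff dimension zero.*

*(b) If $q>1$, the $\xi$ such that $\lfloor\xi z^n\rfloor$ is almost prime for all $n\ge0$ meet at most $X^{o(1)}$ of the intervals $[j,j+1)$ with $0\le j\le X$.*

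*(c) If $q=1$, at most $X^{o(1)}$ integers up to $X$ are such that every nonempty prefix of their representation has an almost prime value. The same holds for suffixes.*

Part (c) bounds the number of right- and left-truncatable primes, with zero digits allowed. See Kuperberg and Lalín (2026) for average results on truncations.

Theorem I follows from a statement about the tree. Given a set $\mathcal L$ of primes, call an integer *$(\mathcal L,K)$-rough* if it lies within distance $K$ of an integer divisible by at most $K$ primes of $\mathcal L$. Write $\sigma(\mathcal L)=\sum_{\ell\in\mathcal L}1/\ell$.

**Theorem II.** *Let $\mathcal L$ be a set of primes not dividing $pq$, with $\sigma(\mathcal L)=\infty$. For all $K\ge0$ and $\varepsilon>0$, there is a finite $\mathcal L'\subseteq\mathcal L$ such that the paths of length $n$ whose nodes are all $(\mathcal L',K)$-rough, wherever they start, carry only $O(e^{\varepsilon n})$ distinct labels.*

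In particular, a branch whose label has exponentially many factors passes through nodes with arbitrarily many prime divisors.

Theorem II comes in turn from a statement on random branches. A *stationary branch* is a stationary process of digits $a_t$, together with the residues $N_t$ of the nodes modulo all primes not dividing $pq$ (Definition 6). Let $\omega_{\mathcal L}(N)$ be the number of primes of $\mathcal L$ that divide $N$. For a uniformly random integer, this number is close to $\sigma(\mathcal L)$, by the Hardy–Ramanujan law. The lower half of that law survives as soon as the digits have some entropy, however small.

**Theorem III.** *Let $(a_t,N_t)$ be an ergodic stationary branch of positive entropy, $b\in\mathbb Z$ and $\eta>0$. There is a constant $C$ such that, for every finite set $\mathcal L$ of primes not dividing $pq$,*
$$\mathbf E\,\big(\sigma(\mathcal L)-\omega_{\mathcal L}(N_0+b)\big)_+\ \le\ \eta\,\sigma(\mathcal L)+C .$$

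The idea is that avoiding the multiples of a prime $\ell$ costs about $1/\ell$ units of entropy per digit, whereas a digit carries a bounded amount. We add up these costs one dyadic range of primes at a time, by testing candidate starting residues against the label. This scheme is taken from the solution of the Gaussian moat problem (OpenAI, 2026), and is related to the entropy decrement argument of Tao (2016).

In the moat problem, the residues are spread out by the planar geometry of a self-avoiding walk, which has no counterpart here. We replace it by a large sieve inequality for every ergodic process of positive entropy (Proposition 11). Large sieve estimates are known for integers with missing digits, where the digits are independent (Dartyge and Mauduit, 2000; Konyagin, 2001), and our use of Hölder's inequality follows that literature. To dispense with independence, we prove a variant of the entropy growth theorems of Lindenstrauss, Meiri and Peres (1999) and Hochman (2014).

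Sections 2 and 3 contain the definitions and the standard facts we need. Section 4 studies sums of typical words, and Section 5 derives the large sieve from them. Theorem III is proved in Section 6, and Theorems II and I in Section 7. We end with what remains open.

## 2 Preliminaries and notation

### 2.1 On words and numbers

**Notation 1.** The coprime integers $p>q\ge1$ are fixed, $z=p/q$ and $A=\{0,\dots,p-1\}$. We denote by $\mathcal P$ the set of the primes that do not divide $pq$, and put
$$\Lambda=\prod_{\ell\in\mathcal P}\mathbb Z/\ell\mathbb Z .$$

The length of a word $u$ is $|u|$. Logarithms are natural.

The ring $\Lambda$ is compact and contains $\mathbb Z[1/pq]$. We write $\ell\mid x$ when the coordinate of $x\in\Lambda$ at $\ell$ vanishes, so that $\omega_{\mathcal L}(x)$ makes sense for $\mathcal L\subseteq\mathcal P$.

The characters of $\Lambda$ are the maps $x\mapsto e^{2\pi i cx/d}$, where $d$ is squarefree and coprime to $pq$, and $c$ is coprime to $d$. Let $\Xi(D)$ be the set of those with $d\le D$. Multiplication by a unit of $\Lambda$ permutes $\Xi(D)$, and the quotient of two elements of $\Xi(D)$ lies in $\Xi(D^2)$. We use the classical large sieve in the following form.

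**Theorem 2** (Montgomery and Vaughan, 1973). *For all complex numbers $b_0,\dots,b_{N-1}$,*
$$\sum_{\chi\in\Xi(D)}\Big|\sum_{n<N}b_n\chi(n)\Big|^2\le (N+D^2)\sum_{n<N}|b_n|^2 .$$

### 2.2 On entropy

We write $H$ for Shannon entropy and $I$ for mutual information (Cover and Thomas, 2006). Besides the chain rule, we use two facts.

- If $\nu_Y$ is a probability vector determined by $Y$, then $H(X\mid Y)\le\mathbf E[-\log\nu_Y(X)]$. This is Gibbs' inequality.
- For a stationary process, $H(w_1\cdots w_n)/n$ is non-increasing in $n$.

For the Shannon–McMillan–Breiman theorem and the variational principle, see Downarowicz (2011).

**Lemma 3.** *Let $\Gamma$ be a finite abelian group and $\eta>0$. There is $\gamma>0$ with the following property. If two random elements $x,x'$ of $\Gamma$ satisfy $I(x;x')+I(x;x+x')\le\gamma$, then some subgroup $S$ satisfies*
$$H(x\bmod S)\le\eta\qquad\text{and}\qquad H(x')\ge\log|S|-\eta .$$

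*Proof.* Otherwise there are counterexamples with $\gamma\to0$, and we may assume that their joint laws converge. In the limit, $x$ is independent of $x'$ and of $x+x'$. Hence $x_0+x'$ has the same law for all values $x_0$ that $x$ takes with positive probability.

Let $S$ be the group of the translations that preserve the law of $x'$. Then $x$ lies in a single coset of $S$, and $H(x')\ge\log|S|$. Since entropy is continuous, this subgroup works for the late terms of the sequence, a contradiction. ∎

## 3 Rational base numeration systems

### 3.1 Representation of integers

The *representation tree* has node set $\mathbb N$ and an edge $n\xrightarrow{a}m$ whenever $a\in A$ and $qm=pn+a$. Every node $m$ has exactly one incoming edge, which comes from $\lfloor m/z\rfloor$; for the root $0$, this edge is a loop. A *branch* is an infinite path. The same equation defines edges and paths between elements of $\Lambda$.

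The *value* of a word $u=a_1\cdots a_k$ is
$$\pi(u)=\frac1q\sum_{i=1}^k a_i z^{k-i},$$
and we put $V(u)=q^k\pi(u)$. We have
$$\pi(uv)=z^{|v|}\pi(u)+\pi(v),\tag{1}$$
and a path labelled by $u$ that starts at $n$ ends at $z^{|u|}n+\pi(u)$. Congruences between values modulo a divisor of a power of $p$ are understood in $\mathbb Z[1/q]$.

**Lemma 4.** *(a) If $|u|=k\ge1$, then $V(u)$ is an integer and $0\le V(u)<kp^k$.*

*(b) Two words of length at least $j$ have congruent values modulo $p^j$ if and only if they have the same suffix of length $j$. In particular, $V$ is injective on $A^k$.*

*Proof.* Part (a) is read on $V(u)=\sum_i a_ip^{k-i}q^{i-1}$. Part (b) follows by induction on $j$ from $\pi(ua)=z\pi(u)+a/q$. ∎

### 3.2 Representation of real numbers

The next statement is implicit in Akiyama, Frougny and Sakarovitch (2008). Put $c_z=p/(p-q)$.

**Lemma 5.** *For every $\xi>0$, there is a branch $(n_t)_{t\ge0}$ such that $0\le\xi z^t-n_t\le c_z$ for all $t$.*

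*Proof.* Fix $T$, put $n_T=\lfloor\xi z^T\rfloor$, and define $n_{t-1}=\lfloor n_t/z\rfloor$ for $t\le T$. Since $c_z/z+1=c_z$, the inequalities pass from $t$ to $t-1$. They leave finitely many choices for each $n_t$, so a diagonal argument as $T\to\infty$ gives a branch. ∎

### 3.3 Stationary branches

**Definition 6.** A *stationary branch* is a stationary process $(a_t,N_t)_{t\in\mathbb Z}$ with values in $A\times\Lambda$ such that $qN_t=pN_{t-1}+a_t$ for all $t$. Its *entropy* is the entropy rate $h$ of the process $(a_t)$.

From here to the end of Section 6, we fix an ergodic stationary branch with $h>0$. Constants may depend on it. Let $\mathcal F_t$ be the $\sigma$-algebra generated by the $(a_s,N_s)$ with $s\le t$. For $t\ge0$,
$$N_t=z^tN_0+\pi(a_1\cdots a_t),\tag{2}$$
so $\mathcal F_t$ is generated by $\mathcal F_0$ and $a_1,\dots,a_t$.

We write $\mathbf P[u]$ for the probability that $a_1\cdots a_{|u|}=u$, and $\mathbf P[u\mid\mathcal F_0]$ for its conditional version. Knowing the residues does not lower the entropy:

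**Lemma 7.** *There is a sequence $\varepsilon_n\to0$ such that, with probability tending to $1$, both $\mathbf P[a_1\cdots a_n]$ and $\mathbf P[a_1\cdots a_n\mid\mathcal F_0]$ lie between $e^{-(h+\varepsilon_n)n}$ and $e^{-(h-\varepsilon_n)n}$.*

*Proof.* The first quantity is covered by the Shannon–McMillan–Breiman theorem. For the second, we have
$$-\log\mathbf P[a_1\cdots a_n\mid\mathcal F_0]=\sum_{t=1}^n-\log\mathbf P[a_t\mid\mathcal F_{t-1}].$$
By the ergodic theorem, it suffices to show that $H(a_1\mid\mathcal F_0)=h$.

Let $Q$ be a product of distinct primes of $\mathcal P$, and let $\mathcal F^Q_t$ be generated by $(a_s)_{s\le t}$ and $N_t\bmod Q$. As $z$ is invertible modulo $Q$, the algebra $\mathcal F_t^Q$ is generated by $\mathcal F_0^Q$ and $a_1,\dots,a_t$. Hence
$$nH(a_1\mid\mathcal F^Q_0)=H(a_1\cdots a_n\mid\mathcal F^Q_0)\ge nh-\log Q$$
for every $n$. Thus $H(a_1\mid\mathcal F_0^Q)\ge h$, and the reverse inequality is clear. Letting $Q$ exhaust $\mathcal P$, we conclude by martingale convergence. ∎

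Since $h>0$, the lemma also shows that $\max_{u\in A^n}\mathbf P[u]$ tends to $0$.

## 4 Sums of typical words

This section shows that the sum of the values of boundedly many independent typical words is almost uniformly distributed, on the exponential scale.

Fix $\delta\in(0,1)$ and put
$$r=\lceil8/\delta\rceil,\qquad \eta=\frac{\delta h}{40\,r\,(1+\log p)} .$$
By Lemma 7, we may choose an integer $s\ge(\log 2)/\eta$ and a set $T\subseteq A^s$ such that
$$|T|\le e^{(h+\eta)s}\qquad\text{and}\qquad \mathbf P(a_1\cdots a_s\in T)>1-\eta .$$
We put $k=rs$.

**Definition 8.** We denote by $G_m$ the set of the words $u\in A^m$ such that $|\log\mathbf P[u]+hm|\le\varepsilon_m m$ and at most $\eta m$ positions of $u$ carry a factor of length $s$ outside $T$.

Lemma 7 and the ergodic theorem give
$$\mathbf P(a_1\cdots a_m\in G_m)\to1\qquad\text{and}\qquad\log|G_m|=hm+o(m).\tag{3}$$

**Lemma 9.** *There is $\varepsilon>0$ such that the following holds for all large $m$. Let $U\in G_m$ and $B\in\mathbb Z/p^m\mathbb Z$ be jointly distributed random variables with*
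$$H(U\mid B)\ge\log|G_m|-\varepsilon m\qquad\text{and}\qquad H(B)\le(1-\delta)m\log p .$$
*Then $H(B+\pi(U))\ge H(B)+\varepsilon m$.*

*Proof.* Let $\gamma$ be given by Lemma 3 for $\Gamma=\mathbb Z/p^k\mathbb Z$ and $\eta$, and put $\varepsilon=\min(\eta,\gamma\delta/16k)$. Write $X=\pi(U)\bmod p^m$ and $Z=B+X$. By Lemma 4, $X$ and $U$ determine each other. The first hypothesis gives $I(X;B)\le\varepsilon m$. Suppose that $H(Z)<H(B)+\varepsilon m$.

**Cutting into windows.** Discard the last $c_0<s$ letters of $U$ and cut the rest, from the right, into *blocks* of length $s$. By averaging, we may fix $c_0$ so that the expected number of blocks outside $T$ is at most $\eta m/s$.

Group the blocks, from the right, into $n=\lfloor(m-c_0)/k\rfloor$ *windows* of $r$ blocks each. Put $c_i=c_0+ik$. Let $X_i,B_i,Z_i$ be the residues of $X,B,Z$ modulo $p^{c_i}$, and let $\mathcal A_i=(X_i,B_i)$.

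With sums over $0\le i<n$, the chain rule gives
$$\sum_i H(B_{i+1}\mid\mathcal A_i)\le H(B),\qquad \sum_i H(Z_{i+1}\mid\mathcal A_i)\le H(B)+\varepsilon m,\tag{4}$$
as well as
$$\sum_i H(B_{i+1}\mid\mathcal A_i,X_{i+1})\ge\sum_iH(B_{i+1}\mid B_i,X)\ge H(B)-\varepsilon m-O(1),\tag{5}$$
$$\sum_i H(X_{i+1}\mid\mathcal A_i)\ge\sum_iH(X_{i+1}\mid X_i,B)\ge(h-\varepsilon)m-o(m).\tag{6}$$
Once $X_{i+1}$ is known, $B_{i+1}$ and $Z_{i+1}$ determine each other. So (4) and (5) yield
$$\sum_i\Big(I(X_{i+1};B_{i+1}\mid\mathcal A_i)+I(X_{i+1};Z_{i+1}\mid\mathcal A_i)\Big)\le3\varepsilon m+O(1).\tag{7}$$

**Local variables.** Choose $i$ uniformly in $\{0,\dots,n-1\}$, and then a value $\alpha$ according to the law of $\mathcal A_i$. Condition on $\mathcal A_i=\alpha$, and write $H_\alpha$, $I_\alpha$ for the resulting entropies and informations.

Let $v=v_r\cdots v_1$ be the window that precedes the last $c_i$ letters of $U$, and let $x=\pi(v)\bmod p^k$. By (1), up to additive constants,
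$$X_{i+1}=z^{c_i}x,\qquad B_{i+1}=z^{c_i}x',\qquad Z_{i+1}=z^{c_i}(x+x'),$$
for some random $x'\in\mathbb Z/p^k\mathbb Z$.

By (7), the mean of $I_\alpha(x;x')+I_\alpha(x;x+x')$ is at most $4\varepsilon k$. This quantity therefore exceeds $\gamma$ with probability at most $\delta/4$.

By (4), the mean of $H_\alpha(x')$ is at most $(1-\delta+o(1))k\log p$. Since $1-\delta<(1-\delta/2)^2$, we have $H_\alpha(x')\le(1-\delta/2)k\log p$ with probability at least $\delta/2$.

Hence, with probability at least $\delta/4$, Lemma 3 provides a divisor $d$ of $p^k$ such that
$$H_\alpha(x\bmod d)\le\eta\qquad\text{and}\qquad d\ge p^{\delta k/2}e^{-\eta}\ge p^{2s}\ge sp^s .$$
Call such a pair $(i,\alpha)$ *rigid*.

**Loss of one block.** For a rigid pair, $x\bmod d$ and $v_2,\dots,v_r$ determine $V(v_1)\bmod d$ by (1). They therefore determine $v_1$, by Lemma 4. Thus
$$H_\alpha(x)\le\eta+\sum_{j=2}^rH_\alpha(v_j).$$
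For the other pairs we use $H_\alpha(x)\le\sum_{j=1}^rH_\alpha(v_j)$. In all cases,
$$H_\alpha(v_j)\le\log2+(h+\eta)s+\mathbf P(v_j\notin T\mid\mathcal A_i=\alpha)\,s\log p .$$

For large $m$, a random window contains on average at most $2\eta r$ blocks outside $T$. So the mean of $H_\alpha(x)$ is at most
$$\eta+(r-\delta/4)(h+2\eta)s+2\eta k\log p .$$
By (6), this mean is at least $(h-2\eta)k$. Comparing the two bounds gives
$$\delta hs/4\le5\eta k(1+\log p)=\delta hs/8,$$
which is absurd. ∎

**Proposition 10.** *There is an integer $J$ such that, for all large $m$, independent uniform elements $U_1,\dots,U_{2J}$ of $G_m$ satisfy*
$$\mathbf P\Big(\sum_{j\le J}V(U_j)=\sum_{j>J}V(U_j)\Big)\le p^{-(1-\delta)m}.$$

*Proof.* Take $J\ge3(\log p)/\varepsilon$, with $\varepsilon$ from Lemma 9. Let $\rho$ be the probability in the statement, and suppose that $-\log\rho<(1-\delta)m\log p$. We condition on the event in the statement for the rest of the proof.

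The tuple $(U_1,\dots,U_{2J})$ now has entropy $2J\log|G_m|+\log\rho$. Hence the non-negative numbers
$$d_j=\log|G_m|-H(U_j\mid U_1,\dots,U_{j-1})$$
add up to $-\log\rho$.

For $0\le j\le J$, put $S_j=\sum_{i\le j}\pi(U_i)\bmod p^m$. This is a function of $U_1,\dots,U_j$ and, by the conditioning, also a function of the remaining words. Therefore
$$H(S_j)\le I(U_1,\dots,U_j\,;\,U_{j+1},\dots,U_{2J})\le-\log\rho<(1-\delta)m\log p.\tag{8}$$

Let $1\le j\le J$. We always have
$$H(S_j)\ge H(S_{j-1}\mid U_j)\ge H(S_{j-1})-d_j .$$
If $d_j\le\varepsilon m$, then (8) and Lemma 9 give $H(S_j)\ge H(S_{j-1})+\varepsilon m$. In both cases,
$$H(S_j)-H(S_{j-1})\ge\varepsilon m-2d_j .$$
Summing over $j$ gives $H(S_J)\ge J\varepsilon m-2m\log p\ge m\log p$, which contradicts (8). ∎

## 5 On the residues of the nodes

We now show that, after $O(\log D)$ steps, the node behaves almost like a uniform element of $\Lambda$ for all the moduli up to $D$ together, even when the whole past is known.

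**Proposition 11.** *Let $\delta\in(0,1)$. For every large $D$, there are a positive integer $R=O_\delta(\log D)$ and an event $\mathsf T_D$, with $\mathbf P(\mathsf T_D)\to1$ as $D\to\infty$, that satisfy the following. For every $F=\sum_{\chi\in\Xi(D)}c_\chi\chi$ with $\mathcal F_0$-measurable coefficients,*
$$\mathbf E\Big[\mathbf 1_{\mathsf T_D}\,|F(N_R)|^2\ \Big|\ \mathcal F_0\Big]\le D^{\delta}\sum_\chi|c_\chi|^2 .$$

*Proof.* Apply Section 4 with $\delta/5$ in place of $\delta$. Let $m$ be the least integer with $p^m\ge D^4$, and put $R=2Jm$. Let $\mathsf T_D$ be the event that $a_1\cdots a_R$ is a concatenation of $2J$ words of $G_m$ and that
$$\mathbf P[a_1\cdots a_R\mid\mathcal F_0]\le e^{-(h-\varepsilon_R)R}.$$
Its probability tends to $1$, by (3) and Lemma 7.

By (1), (2) and (3), the conditional expectation in the statement is at most $e^{o(m)}M$, where
$$M=\frac1{|G_m|^{2J}}\sum_{u_0,\dots,u_{2J-1}\in G_m}\Big|F\Big(z^RN_0+\sum_{j=0}^{2J-1}z^{jm}q^{-m}V(u_j)\Big)\Big|^2 .$$

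For a character $\psi$, let $\phi(\psi)$ be the mean of $\psi(V(u))$ over $u\in G_m$, and put $\psi_j(x)=\psi(z^{jm}q^{-m}x)$. Expanding the square and using $|c_\chi c_{\chi'}|\le(|c_\chi|^2+|c_{\chi'}|^2)/2$, we obtain
$$M\le\Big(\sum_\chi|c_\chi|^2\Big)\sum_{\psi\in\Xi(D^2)}\ \prod_{j=0}^{2J-1}|\phi(\psi_j)| .$$
Each map $\psi\mapsto\psi_j$ permutes $\Xi(D^2)$. By Hölder's inequality, the last sum is at most $\sum_{\psi\in\Xi(D^2)}|\phi(\psi)|^{2J}$.

Let $b_n$ be the probability that $V(U_1)+\dots+V(U_J)=n$, for independent uniform $U_j\in G_m$. Then $b_n$ vanishes outside $[0,Jmp^m)$, and $\phi(\psi)^J=\sum_nb_n\psi(n)$. Theorem 2 and Proposition 10 give
$$\sum_{\psi\in\Xi(D^2)}|\phi(\psi)|^{2J}\le(Jmp^m+D^4)\,p^{-(1-\delta/5)m}\le D^{4\delta/5+o(1)} .$$
Since $e^{o(m)}=D^{o(1)}$, the statement follows. ∎

**Corollary 12.** *As $Q\to\infty$ through products of distinct primes of $\mathcal P$,*
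$$H(N_0\bmod Q)\ge(1-o(1))\log Q .$$

*Proof.* Apply Proposition 11 with $D=Q$ to the indicator function of a residue class modulo $Q$. Its coefficients satisfy $\sum|c_\chi|^2=1/Q$. Hence, given $\mathsf T_Q$, no value of $N_R\bmod Q$ has probability above $Q^{\delta-1}/\mathbf P(\mathsf T_Q)$. It follows that
$$H(N_R\bmod Q)\ge\mathbf P(\mathsf T_Q)\big((1-\delta)\log Q+\log\mathbf P(\mathsf T_Q)\big).$$
The process is stationary and $\delta$ is arbitrary. ∎

## 6 On the prime factors of the nodes

In this section we prove Theorem III, restated below.

**Theorem III.** *For all $b\in\mathbb Z$ and $\eta>0$, there is $C$ such that every finite $\mathcal L\subset\mathcal P$ satisfies $\mathbf E(\sigma(\mathcal L)-\omega_{\mathcal L}(N_0+b))_+\le\eta\,\sigma(\mathcal L)+C$.*

We may assume that $\eta<1/10$, and it is enough to obtain the bound with $7\eta$ in place of $\eta$. Choose $L\ge1$ such that every word of length $L$ has probability at most $\eta$, and put
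$$\lambda=\eta/2L,\qquad\lambda'=-\log(1-\lambda).$$
Then $(1-\lambda)^L\ge1-\eta$, $\lambda'\le1/10$ and $1-\lambda\le\lambda/\lambda'\le1$.

We *mark* the times at which there are too few prime factors. Let $\theta_t=1$ if $\omega_{\mathcal L}(N_t+b)<\sigma(\mathcal L)$, and $\theta_t=0$ otherwise. Put
$$\beta=\mathbf E\,\theta_0,\qquad w_t=(a_t,\theta_t),\qquad g(n)=\frac1nH(w_1\cdots w_n).$$
The function $g$ is non-increasing, with values in $[0,\log 2p]$. We show that a shortage of divisors in one dyadic range makes $g$ drop at the corresponding scale. All the estimates below are uniform in $\mathcal L$.

### 6.1 Weights on the starting residues

Let $y$ be large, and put
$$\mathcal B=\mathcal L\cap(y,2y],\qquad Q=\prod_{\ell\in\mathcal B}\ell,\qquad M=\lfloor y\log y\rfloor .$$
In this subsection and the next, we assume that $\sigma(\mathcal B)\ge y^{-1/2}$.

Define the rational numbers $x_t=-z^{-t}\big(b+\pi(a_1\cdots a_t)\big)$. By (2),
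$$N_t+b=z^t(N_0-x_t).\tag{9}$$
So $\ell$ divides $N_t+b$ exactly when $N_0\equiv x_t\pmod\ell$.

For $\ell\in\mathcal B$, $0\le t\le M$ and $x\in\mathbb Z/\ell\mathbb Z$, let $n^\ell_t(x)$ be the number of marked times $s\in[1,t]$ with $x_s\equiv x\pmod\ell$. Put
$$W^\ell_t(x)=(1-\lambda)^{n^\ell_t(x)},\qquad Z^\ell_t=\sum_xW^\ell_t(x).$$
These weights are determined by $w_1\cdots w_t$. By convexity,
$$Z_t^\ell\ge\ell\,(1-\lambda)^{M/\ell}\ge y^{1-\lambda'}\ge y^{9/10}.\tag{10}$$

The next lemma says that the total weights decrease at least as fast as they would if the $x_t$ were uniformly random.

**Lemma 13.** *For large $y$,*
$$\sum_{\ell\in\mathcal B}\mathbf E\log Z^\ell_M\le\log Q-\lambda M(\beta-4\eta)\,\sigma(\mathcal B).$$

*Proof.* We have $Z_0^\ell=\ell$ and $Z^\ell_t=Z^\ell_{t-1}-\lambda\theta_tW^\ell_{t-1}(x_t)$. Hence
$$\sum_{\ell\in\mathcal B}\log Z^\ell_M\le\log Q-\lambda\sum_{t=1}^M\theta_t\Gamma_t,\qquad\text{where}\quad\Gamma_t=\sum_{\ell\in\mathcal B}\frac{W^\ell_{t-1}(x_t)}{Z^\ell_{t-1}} .\tag{11}$$
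Let $R=O(\log y)$ be given by Proposition 11 for $D=2y$ and $\delta=1/10$. Fix $t$ with $R\le t\le M$. We compare $\Gamma_t$ with
$$\Gamma'_t=\sum_{\ell\in\mathcal B}\frac{W^\ell_{t-R}(x_t)}{Z^\ell_{t-R}} .$$

**Estimate of $\Gamma'_t$.** By (9), $\Gamma'_t=\sum_\ell f_\ell(N_t)$, where
$$f_\ell(n)=W^\ell_{t-R}\big(N_0-z^{-t}(n+b)\big)\big/Z^\ell_{t-R}$$
is an $\mathcal F_{t-R}$-measurable function on $\mathbb Z/\ell\mathbb Z$. Its mean is $1/\ell$, and $0\le f_\ell\le y^{-9/10}$ by (10).

The function $F=\sum_\ell(f_\ell-1/\ell)$ is thus a combination of characters of $\Xi(2y)$. Distinct primes contribute distinct characters, so Parseval's identity gives $\sum|c_\chi|^2\le y^{-9/10}\sigma(\mathcal B)$. Apply Proposition 11, shifted by $t-R$. On an event of probability $1-o(1)$, the integral of $|\Gamma'_t-\sigma(\mathcal B)|^2$ is at most
$$2y^{-4/5}\sigma(\mathcal B)\le2y^{-3/10}\sigma(\mathcal B)^2 .$$
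Therefore $\Gamma'_t=(1+o(1))\sigma(\mathcal B)$ with probability $1-o(1)$.

**The last $R$ steps.** For $1\le j<R$, equation (1) shows that $x_{t-j}\equiv x_t\pmod\ell$ if and only if $\ell$ divides the integer
$$\Delta_j=(q^j-p^j)\,b+V(a_{t-j+1}\cdots a_t).$$
We have $|\Delta_j|\le y^{O(1)}$. So only $O(\log y)$ primes of $\mathcal B$ divide a non-zero $\Delta_j$. By (10), these primes contribute $O(y^{-9/10}\log y)=o(\sigma(\mathcal B))$ to $\Gamma'_t$.

If $\Delta_j=0$ for some $j\ge L$, then $\pi(a_{t-j+1}\cdots a_t)\equiv-b\pmod{p^L}$. By Lemma 4, this prescribes the word $a_{t-L+1}\cdots a_t$, so it has probability at most $\eta$.

Outside this event, each of the remaining primes satisfies $x_{t-j}\equiv x_t$ for fewer than $L$ values of $j<R$. Hence
$$W^\ell_{t-1}(x_t)\ge(1-\eta)W^\ell_{t-R}(x_t).$$
Moreover $Z^\ell_{t-1}\le Z^\ell_{t-R}$.

**Conclusion.** With probability at least $1-\eta-o(1)$, we have $\Gamma_t\ge(1-\eta-o(1))\sigma(\mathcal B)$. As $\Gamma_t$ is non-negative and $\mathbf E\theta_t=\beta$, it follows that
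$$\mathbf E[\theta_t\Gamma_t]\ge(\beta-3\eta)\,\sigma(\mathcal B)$$
for large $y$, uniformly in $t\in[R,M]$. Since $R=o(M)$, the lemma follows from (11). ∎

### 6.2 The cost of one range of primes

Fix an integer $\kappa$ with $2^\kappa\ge3/(\lambda\eta)$, and put
$$\tau(\mathcal B)=\mathbf E\big[\theta_0\,\omega_{\mathcal B}(N_0+b)\big].$$

**Proposition 14.** *For large $y$,*
$$\beta\,\sigma(\mathcal B)-\tau(\mathcal B)\le7\eta\,\sigma(\mathcal B)+\frac{g(M)-g(2^\kappa M)}{\lambda'} .$$

*Proof.* Write $Y_t=N_t\bmod Q$ and $w=w_1\cdots w_M$. We bound $I(Y_0;w)$ from both sides.

**Lower bound.** The probability vector $W^\ell_M/Z^\ell_M$ is determined by $w$. By Gibbs' inequality, (9) and stationarity,
$$H(N_0\bmod\ell\mid w)\le\mathbf E\log Z^\ell_M+\lambda'\,\mathbf E\,n_M^\ell(N_0)
=\mathbf E\log Z^\ell_M+\lambda'M\,\mathbf P(\theta_0=1,\ \ell\mid N_0+b).$$
Summing over $\ell\in\mathcal B$ and applying Lemma 13 gives
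$$H(Y_0\mid w)\le\log Q-\lambda M(\beta-4\eta)\sigma(\mathcal B)+\lambda'M\tau(\mathcal B).$$
For large $y$ we also have
$$\log Q\le2y\log(2y)\,\sigma(\mathcal B)\le3M\sigma(\mathcal B).\tag{12}$$
As $Q>y$, Corollary 12 yields $H(Y_0)\ge\log Q-\lambda\eta M\sigma(\mathcal B)$. Therefore
$$\frac{I(Y_0;w)}M\ge\lambda(\beta-5\eta)\sigma(\mathcal B)-\lambda'\tau(\mathcal B).\tag{13}$$

**Upper bound.** Cut $w_1\cdots w_{2^\kappa M}$ into $2^\kappa$ pieces of length $M$. By (2), $Y_0$ and the first $j$ pieces determine $Y_{jM}$. So the residues have to be paid for only once:
$$H(w_1\cdots w_{2^\kappa M})\le\log Q+2^\kappa H(w\mid Y_0).$$
Dividing by $2^\kappa M$, and using (12) and the choice of $\kappa$, we get
$$\frac{I(Y_0;w)}M\le g(M)-g(2^\kappa M)+\lambda\eta\,\sigma(\mathcal B).\tag{14}$$

We combine (13) and (14), divide by $\lambda'$, and use $(\lambda/\lambda')(\beta-6\eta)\ge\beta-7\eta$. ∎

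### 6.3 Adding the costs

*Proof of Theorem III.* Split $\mathcal L$ into the sets $\mathcal B_i=\mathcal L\cap(2^i,2^{i+1}]$, and put $M_i=\lfloor2^i\log2^i\rfloor$. By the definition of $\theta_0$,
$$\mathbf E\big(\sigma(\mathcal L)-\omega_{\mathcal L}(N_0+b)\big)_+=\sum_i\big(\beta\,\sigma(\mathcal B_i)-\tau(\mathcal B_i)\big).$$

Each term is at most $\sigma(\mathcal B_i)$. Hence the indices $i$ that are too small for Proposition 14, and those with $\sigma(\mathcal B_i)<2^{-i/2}$, contribute at most a constant $C_0$ independent of $\mathcal L$.

Proposition 14 applies to all the other indices. Since $M_{i+1}\ge2M_i$ and $g$ is non-increasing,
$$\sum_{i\ge1}\big(g(M_i)-g(2^\kappa M_i)\big)\le\sum_{i\ge1}\big(g(M_i)-g(M_{i+\kappa})\big)\le\kappa\log2p .$$
The total is thus at most $7\eta\,\sigma(\mathcal L)+C_0+\kappa(\log2p)/\lambda'$. ∎

**Corollary 15.** *If $\mathcal L\subseteq\mathcal P$ and $\sigma(\mathcal L)=\infty$, then almost surely $\omega_{\mathcal L}(N_0+b)=\infty$ for every $b\in\mathbb Z$.*

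*Proof.* Fix $b$ and $K$. For every finite $\mathcal L'\subseteq\mathcal L$ with $\sigma(\mathcal L')>K$, Theorem III gives
$$\mathbf P\big(\omega_{\mathcal L}(N_0+b)\le K\big)\,\big(\sigma(\mathcal L')-K\big)\le\eta\,\sigma(\mathcal L')+C .$$
Let $\sigma(\mathcal L')$ tend to infinity, and then $\eta$ to zero. ∎

The divergence hypothesis is necessary. If $\sigma(\mathcal L)<\infty$ and $N_0$ is uniform on $\Lambda$, then $\omega_{\mathcal L}(N_0)$ is almost surely finite, by the Borel–Cantelli lemma.

## 7 The set of rough branches

### 7.1 Counting the labels

**Definition 16.** Let $\mathcal L\subseteq\mathcal P$ and $K\ge0$. An element $x\in\Lambda$ is *$(\mathcal L,K)$-rough* if $\omega_{\mathcal L}(x+b)\le K$ for some integer $b$ with $|b|\le K$. We denote by $\mathcal W_n(\mathcal L,K)$ the set of the labels of the paths of length $n$ in $\Lambda$ whose nodes are all $(\mathcal L,K)$-rough.

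The paths of the tree are paths in $\Lambda$, so the following form of Theorem II implies the one in the introduction.

**Theorem II.** *If $\sigma(\mathcal L)=\infty$, then $|\mathcal W_n(\mathcal L,K)|\le e^{o(n)}$. Moreover, for every $\varepsilon>0$, some finite $\mathcal L'\subseteq\mathcal L$ satisfies $|\mathcal W_n(\mathcal L',K)|=O(e^{\varepsilon n})$.*

*Proof.* The rough elements form a closed subset of $\Lambda$, and the language $\mathcal W=\bigcup_n\mathcal W_n(\mathcal L,K)$ is closed under taking factors. Suppose that its exponential growth rate is positive. This rate is the topological entropy of the subshift $\mathcal X$ of the two-sided words whose factors all lie in $\mathcal W$. By the variational principle, $\mathcal X$ carries an ergodic measure $\nu$ of positive entropy.

Let $\widetilde{\mathcal X}\subseteq(A\times\Lambda)^{\mathbb Z}$ be the set of the two-sided paths with rough nodes. It is compact and shift-invariant, and by compactness it projects onto $\mathcal X$. Hence $\nu$ lifts to an invariant measure on $\widetilde{\mathcal X}$. Since $\nu$ is ergodic, almost every ergodic component of this lift still projects to $\nu$.

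Such a component is an ergodic stationary branch of positive entropy for which $N_0$ is always rough. This contradicts Corollary 15, and the first assertion follows.

For the second, fix $n$ with $|\mathcal W_n(\mathcal L,K)|\le e^{\varepsilon n}$. The set of the $(\mathcal L,K)$-rough elements is the decreasing intersection, over $y$, of the closed sets of the $(\mathcal L\cap[1,y],K)$-rough elements. By compactness, $\mathcal W_n(\mathcal L',K)=\mathcal W_n(\mathcal L,K)$ for some $\mathcal L'=\mathcal L\cap[1,y]$. The sequence $|\mathcal W_j(\mathcal L',K)|$ is submultiplicative in $j$, and is therefore $O(e^{\varepsilon j})$. ∎

### 7.2 Integer parts and truncations

*Proof of Theorem I.* Write $\mathcal W_n=\mathcal W_n(\mathcal P,K')$, with $K'=K+\lceil c_z\rceil$. Theorem II gives $|\mathcal W_n|\le e^{o(n)}$. Associate with each $\xi$ a branch $(n_t)$ as in Lemma 5. If $\lfloor\xi z^t\rfloor$ is almost prime, then $n_t$ is $(\mathcal P,K')$-rough.

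(a) For integers $t_0$ and $j$, consider the set of the $\xi$ such that $n_{t_0}=j$ and $n_t$ is rough for all $t\ge t_0$. The $n$ letters that follow time $t_0$ form a word of $\mathcal W_n$. They determine $n_{t_0+n}$, and hence confine $\xi$ to an interval of length $c_zz^{-t_0-n}$. This set is thus covered by $e^{o(n)}$ intervals of that length, and has upper box dimension zero. The set in the statement is contained in a countable union of such sets.

(b) Let $n$ be the least integer with $q^n>X$. If $\xi\in[j,j+1)$ with $j\le X$, then $0\le n_0\le X$ and $|j-n_0|\le c_z$. The first $n$ letters of the branch form a word $u\in\mathcal W_n$ such that
$$p^nn_0+V(u)\equiv0\pmod{q^n}.$$
So $u$ determines $n_0$, and the number of possible $j$ is $O(|\mathcal W_n|)\le X^{o(1)}$.

(c) Let $d_{k-1}\cdots d_0$ be the representation of an integer at most $X$, so that $k=O(\log X)$. The values of its nonempty prefixes form a path labelled by $d_{k-2}\cdots d_0$. If they are almost prime, this word lies in $\mathcal W_{k-1}$.

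Now let $s_j$ be the value of the suffix of length $j$, and put $x_t=-s_{k-t}\,p^{t-k}\in\Lambda$ for $0\le t<k$. Then $x_t=px_{t-1}+d_{k-t}$, and $x_t$ is divisible by the same primes of $\mathcal P$ as $s_{k-t}$. If the $s_j$ are almost prime, then $d_{k-1}\cdots d_1$ lies in $\mathcal W_{k-1}$.

In both cases there are at most $p\sum_{k=O(\log X)}|\mathcal W_{k-1}|\le X^{o(1)}$ such integers. ∎

When the label of a branch has a limiting law, more can be said about that individual branch.

**Corollary 17.** *Let $(n_t)$ be a branch whose label is generic for an ergodic measure $\nu$ of positive entropy. For every $K$, the set of the $t$ such that $n_t$ is $(\mathcal P,K)$-rough has density zero. In particular, the prime nodes have density zero along the branch.*

*Proof.* Extend the branch backwards by following incoming edges. Suppose that the set has positive upper density. Then some limit of the empirical measures of the branch is the law of a stationary branch whose digits have law $\nu$, and which gives positive mass to the closed set where $N_0$ is rough. Some ergodic component has these two properties as well, contrary to Corollary 15. ∎

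## 8 Conclusion

Theorem II shows that, in every rational or integer base, a branch made of primes must have a label of entropy zero. This falls short of the conjecture itself. It decides no new individual case, such as $\xi=1$ in a given base, and it gives no explicit rate in the bounds $X^{o(1)}$.

The remaining case cannot be settled by showing that long rough words do not exist. Indeed, the element $-1$ of $\Lambda$ is divisible by no prime and carries a loop labelled by $p-q$. What one may hope for is that rough words are very few.

**Problem 18.** *Does $|\mathcal W_n(\mathcal P,K)|$ grow at most polynomially in $n$?*

Our method does not answer this. It needs the label to carry an amount of information proportional to $y$ over $y$ steps, in order to spread the node modulo all the primes of size $y$ at once, and labels of entropy zero do not provide it.

## References

S. Akiyama, C. Frougny and J. Sakarovitch. Powers of rationals modulo 1 and rational base number systems. *Israel J. Math.* 168 (2008), 53–91.

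S. Akiyama, V. Marsault and J. Sakarovitch. On subtrees of the representation tree in rational base numeration systems. *Discrete Math. Theor. Comput. Sci.* 20(1) (2018), #10.

M. Andrieu, S. Eliahou and L. Vivion. A normality conjecture on rational base number systems. arXiv:2510.11723, 2025.

T. M. Cover and J. A. Thomas. *Elements of Information Theory*, 2nd ed. Wiley, 2006.

C. Dartyge and C. Mauduit. Nombres presque premiers dont l'écriture en base $r$ ne comporte pas certains chiffres. *J. Number Theory* 81 (2000), 270–291.

T. Downarowicz. *Entropy in Dynamical Systems*. Cambridge University Press, 2011.

A. Dubickas. Truncatable primes and unavoidable sets of divisors. *Acta Math. Univ. Ostrav.* 14 (2006), 21–25.

A. Dubickas and A. Novikas. Integer parts of powers of rational numbers. *Math. Z.* 251 (2005), 635–648.

W. Forman and H. N. Shapiro. An arithmetic property of certain rational powers. *Comm. Pure Appl. Math.* 20 (1967), 561–573.

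R. K. Guy. *Unsolved Problems in Number Theory*, 3rd ed. Springer, 2004.

M. Hochman. On self-similar sets with overlaps and inverse theorems for entropy. *Ann. of Math.* 180 (2014), 773–822.

S. Konyagin. Arithmetic properties of integers with missing digits: distribution in residue classes. *Period. Math. Hungar.* 42 (2001), 145–162.

V. Kuperberg and M. Lalín. Distributions of left prime truncations. arXiv:2603.08451, 2026.

E. Lindenstrauss, D. Meiri and Y. Peres. Entropy of convolutions on the circle. *Ann. of Math.* 149 (1999), 871–904.

K. Mahler. An unsolved problem on the powers of 3/2. *J. Austral. Math. Soc.* 8 (1968), 313–321.

S. J. Miller, F. Peng, T. Popescu, J. M. Siktar, N. Wattanawanichkul and the Polymath REU Program. Walking to infinity along some number theory sequences. arXiv:2010.14932, 2020.

H. L. Montgomery and R. C. Vaughan. The large sieve. *Mathematika* 20 (1973), 119–134.

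OpenAI. Bounded-step walks on Gaussian primes. Preprint, github.com/openai/math, 2026.

T. Tao. The logarithmically averaged Chowla and Elliott conjectures for two-point correlations. *Forum Math. Pi* 4 (2016), e8.
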